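# Universal Plancherel–Rotach asymptotics for discrete orthogonal polynomials with an accumulation point

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wu, Lin, Xu and Zhao obtained asymptotics in the whole complex plane for the Tricomi–Carlitz polynomials, whose nodes are $\pm(k+\alpha)^{-1/2}$. We prove such asymptotics for every symmetric discrete measure whose nodes satisfy $x_k^{-\beta}=k+\alpha+o(1/\log k)$ and whose masses follow a summable power law up to a factor $1+o(1/\log k)$. The exponent $\beta>0$ is arbitrary, and no smoothness is assumed. The error bounds are explicit, and $o(1/\log k)$ cannot be replaced by $O(1/\log k)$. We also determine the exponentially small distances between the outer zeros and the nodes.

## 1. Previous results and what is new

The Tricomi–Carlitz polynomials are orthogonal for the masses $(k+\alpha)^{k-1}e^{-k}/k!$ at $\pm(k+\alpha)^{-1/2}$, $k\ge0$. Goh and Wimp [6] studied their asymptotics and zero distribution. Lee and Wong obtained uniform Airy-type expansions on the real line, and asymptotics of zeros, for these polynomials [9, 10] and for the modified Lommel polynomials [11]. Wu, Lin, Xu and Zhao [15] covered the whole complex plane with error $O(1/n)$. They later treated a sieved Pollaczek family, whose measure also has a continuous part [16].

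Each of these results concerns one explicit family. The general theories of discrete orthogonal polynomials [1, 2] assume analytic weights and regularly placed nodes with no finite accumulation point. The results for non-analytic weights in [12, 14] concern absolutely continuous measures. Eichinger, Lukić and Woracek [4] allow pure point measures, but they study local limits of the Christoffel–Darboux kernel rather than strong asymptotics of the polynomials.

To my knowledge, the following results are new.

1. Whole-plane asymptotics hold for a general class of measures with an accumulation point, with arbitrary power laws and rough perturbations of both nodes and masses (Theorem 1). For the Tricomi–Carlitz measure the error is $O(1/n)$, as in [15].
2. The size of perturbation allowed and the logarithm in the error bound are sharp (Theorem 3).
3. In the saturated region, the exponentially small term that is only bounded in [15, Theorem 2.1(d)] is determined for the whole class. This gives the distances from zeros to nodes with a relative error (Corollary 2).

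We treat the leading order only. The higher-order real-line expansions in [9–11] for the two special families are not superseded.

The proof starts from the Fokas–Its–Kitaev formulation [5]. It uses Airy and Bessel local models, as in [3, 2, 8], and the reversal of triangularity in saturated regions from [1]. The use of a $\bar\partial$-equation follows [12], the shift of the degree follows [9], and the phase is suggested by the averaged arcsine laws of [7]. The additional ingredient is a separate non-holomorphic correction of the models near each node, together with a weighted estimate that loses nothing at the turning points. Standard facts about special functions are taken from [13, §§5.11, 9.2, 9.7, 10.5, 10.7, 10.17].

## 2. Results

Let $\mu$ have mass $w_k>0$ at each of the points $\pm x_k$, where $x_0>x_1>\dots>0$. Let $p_n$ be its orthonormal polynomials, with positive leading coefficients. Fix $\beta>0$, $\gamma>-1$ and $\alpha,\tau\in\mathbb R$, and put
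$$
\delta_k=\bigl|x_k^{-\beta}-k-\alpha\bigr|+\bigl|\pi\beta\,w_k\,x_k^{-\beta-\gamma-1}e^{-\tau x_k^2}-1\bigr| .
$$
**We assume throughout that $\delta_k\to0$.** Other constant factors in the nodes and masses are removed by rescaling. The parameter $\tau$ serves only to improve rates.

Fix $R>1$, let $R_1=(1+R)/2$, and define
$$
\kappa=\frac1\pi\int_0^1\frac{t^\beta\,dt}{\sqrt{1-t^2}}<\frac12,\qquad
\nu=n+2\alpha+\frac{\gamma-1}2,\qquad b=(\kappa\nu)^{-1/\beta},
$$
$$
P(z)=b^{(\gamma+1)/2}p_n(bz),\qquad z_k=x_k/b .
$$
The error is measured by
$$
d=d_n=\sup_{k\ge\kappa\nu(3R)^{-\beta}}\delta_k,\qquad
\varepsilon=\varepsilon_n=\frac1n+n^{-2/\beta}\Bigl(1+\sum_{k=1}^nk^{2/\beta-1}\delta_k\Bigr)+d_n\log n .
$$
Thus $\varepsilon_n\to0$ if $\delta_k=o(1/\log k)$. If $\delta_k=O(k^{-t})$, then $\varepsilon_n=O(n^{-1}+n^{-2/\beta}+n^{-t}\log n)$.

Powers and logarithms are principal. Put $s=\sqrt{1-z^2}$, and let $q=\sqrt{z^2-1}$ denote the branch on $\mathbb C\setminus[-1,1]$ with $q\sim z$ at infinity. Define
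$$
\psi(z)=\int_0^1\arcsin(zu^{1/\beta})\,du,\qquad
\varphi(z)=\int_{z^{-\beta}}^1\operatorname{arccosh}(zu^{1/\beta})\,du\quad(z>1),
$$
$$
\theta=\pi(\kappa\nu z^{-\beta}-\alpha),\qquad
\Theta=\nu\psi-\frac{\pi n}2-\frac{\pi\gamma}4,\qquad
h=|1-z^2|^{1/2}+\nu^{-1/3}.
$$
The function $f=(\frac32\varphi)^{2/3}$ continues analytically along $(0,\infty)$, as explained in Section 3. Put
$$
\zeta=\nu^{2/3}f(z),\qquad A=\Bigl(\frac{\zeta}{z^2-1}\Bigr)^{1/4},\qquad
\mathcal A(\zeta,\theta)=\cos\theta\,\mathrm{Ai}(\zeta)-\sin\theta\,\mathrm{Bi}(\zeta).
$$
Finally, let $K=\lfloor\kappa\nu\rfloor$ and $T=K+\alpha-\frac12$. For $\operatorname{Im}z>0$ put
$$
D(z)=\prod_{k<K}\Bigl(1-\frac{z^2}{z_k^2}\Bigr)\exp\Bigl(-\int_0^T\log(1-b^2z^2u^{2/\beta})\,du\Bigr),\qquad
F=\frac{z^{-\gamma/2}e^{-i\Theta}D}{(2s)^{1/2}} .
$$
By Lemma 4, $F$ extends holomorphically to a neighbourhood of $R_1\le|z|<\infty$.

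By parity it suffices to consider $\operatorname{Re}z\ge0$. The three regions below cover this half-plane.

**Theorem 1.** There are $\varepsilon_*,\eta>0$ such that the following hold uniformly for all large $n$ with $\varepsilon_n\le\varepsilon_*$. In particular, they hold for all large $n$ if $\delta_k=o(1/\log k)$.

**(a)** On each compact subset of $\{|z|\le R,\ \operatorname{Re}z\ge0\}\setminus[1,R]$,
$$
P(z)=(-1)^{\lfloor n/2\rfloor}\frac{\sqrt{\pi\nu\psi}\;J_{(\gamma-(-1)^n)/2}(\nu\psi)}{z^{\gamma/2}(1-z^2)^{1/4}}
+O\bigl(\varepsilon\,(|z|+1/n)^{-\gamma/2}e^{\nu|\operatorname{Im}\psi|}\bigr).
$$

**(b)** For $1/R\le|z|\le R$ and $|\arg z|<\eta$,
$$
P(z)=\sqrt{2\pi}\,z^{-\gamma/2}A\,\mathcal A(\zeta,\theta)+O\bigl(\varepsilon h^{-1/2}e^{\nu|\operatorname{Im}\psi|}\bigr).\tag{1}
$$
More precisely,
$$
P(z)=\sqrt{2\pi}\,z^{-\gamma/2}\Bigl[(1+O(\varepsilon))A\,\mathcal A(\zeta,\tilde\theta)
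+O\Bigl(\varepsilon+\frac{d\log n}h\Bigr)A^{-1}\partial_\zeta\mathcal A(\zeta,\tilde\theta)\Bigr].\tag{2}
$$
Here $\tilde\theta-\theta$ is real and $O(d)$, and $\tilde\theta(z_k)=\pi k$. If $x_k^{-\beta}=k+\alpha$ for large $k$, then $\tilde\theta=\theta$.

**(c)** For $|z|>R$ and $\operatorname{Re}z\ge0$, let $z_k$ be nearest to $z$ among the nodes in $[R_1,\infty)$. Then
$$
P(z)=F(z)\Bigl[1+O(\varepsilon)+\frac{(1+O(\varepsilon))\,c_k}{q(z)(z-z_k)}\Bigr],
\qquad
c_k:=\frac{b^{\gamma+1}}{w_kF'(z_k)^2}=e^{-2\nu\varphi(z_k)+O(\log n)} .
$$

The constants depend only on $\mu$, the fixed parameters and the compact set in (a). Removable singularities are filled in by continuity.

**Corollary 2.** Suppose $\delta_k=o(1/\log k)$. Uniformly for $k$ with $z_{k+1}>R$, the $(k+1)$-st largest zero of $p_n$ is
$$
x_k-(1+O(\varepsilon_n))\frac{b\,c_k}{\sqrt{z_k^2-1}}.
$$
The leading coefficient of $p_n$ is
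$$
2^{\nu-1/2}(\kappa\nu/e)^{\nu/\beta}\Lambda_K\,(1+O(\varepsilon_n)),\qquad
\Lambda_K=(e/T)^{2T/\beta}\prod_{k<K}x_k^{-2}.
$$
In the recurrence $xp_n=a_{n+1}p_{n+1}+a_np_{n-1}$ we have $a_n=\frac12(\kappa n)^{-1/\beta}(1+O(\varepsilon_n+\varepsilon_{n-1}))$.

**Theorem 3 (sharpness).** Fix $\beta,\gamma$, and take $\alpha=1$, $\tau=0$. Let $\varpi(k)=1/\log k$, or let $\varpi(k)=k^{-t}$ with $0<t<\min(1,2/\beta)$. There are a measure with $\delta_k=O(\varpi(k))$ and a constant $c>0$ such that, for infinitely many $n$, at $z=7+i/\nu$,
$$
\bigl|P(z)-\sqrt{2\pi}\,z^{-\gamma/2}A\,\mathcal A(\zeta,\theta)\bigr|\ge c\,\varpi(n)\log n\;h^{-1/2}e^{\nu|\operatorname{Im}\psi|}.
$$

**The Tricomi–Carlitz case.** Multiply that measure by $e^{-\alpha}/\sqrt{2\pi}$, and take $\beta=2$, $\gamma=0$, $\tau=-\frac12(\alpha^2-\alpha+\frac16)$. Stirling's series gives $\delta_k=O(k^{-2})$, so $\varepsilon_n=O(1/n)$. Here $\nu=n+2\alpha-\frac12$ and $b=2/\sqrt\nu$, which is the scale of [9]. With $u=(bz)^{-2}$, Stirling's formula also gives
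$$
D=\frac{\sqrt{2\pi}\,e^u(-u)^{\alpha-1/2-u}}{\Gamma(\alpha-u)}\,(1+O(1/n))
$$
for $|z|>R$ in the first quadrant. This is the reciprocal of the function called $D$ in [15].

Measures accumulating from one side are covered too, since $p_{2n}(\sqrt x)$ is orthonormal for the masses $2w_k$ at $x_k^2$.

## 3. Preliminaries

We write
$$
\langle a\rangle=\begin{pmatrix}a&0\\0&1/a\end{pmatrix},\quad
U(a)=\begin{pmatrix}1&a\\0&1\end{pmatrix},\quad
L(a)=\begin{pmatrix}1&0\\a&1\end{pmatrix},\quad
\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},
$$
$$
\Xi=\Theta+\theta,\qquad \Delta=1-e^{-2i\theta},\qquad E=z^{-\gamma/2}e^{-i\Theta}.
$$
The letters $c,C$ denote positive constants, and $n$ is large. On cuts we take boundary values from above. In the upper half-plane $q=is$.

**The phases.** The following properties of $\psi$ are inherited from $\arcsin$. It is odd and holomorphic off $(-\infty,-1]\cup[1,\infty)$. It maps the first quadrant into itself, and $\operatorname{Re}(\psi/z)>0$. Moreover $\operatorname{Im}\psi>0$ in the upper half-plane, and $\operatorname{Im}\psi=\varphi>0$ on $(1,\infty)$.

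The formula $\varphi=\beta z^{-\beta}\int_1^zt^{\beta-1}\operatorname{arccosh}t\,dt$ shows that $f$ is holomorphic at $1$, with $f(1)=0$ and $f'(1)=(2\beta^2)^{1/3}$. For $0<z<1$ its continuation satisfies
$$
\tfrac23(-f)^{3/2}=\int_1^{z^{-\beta}}\arccos(zu^{1/\beta})\,du=\pi\kappa z^{-\beta}-\frac\pi2+\psi .
$$
Differentiating this integral and the one defining $\varphi$ shows that $f'>0$ on $(0,\infty)$. By the definition of $\nu$ and analytic continuation, on and just above $(0,\infty)$ we have
$$
\xi:=\tfrac23\zeta^{3/2}=-i(\Xi+\pi/4),\qquad 0\le\arg\zeta\le\pi.\tag{3}
$$

**Choice of constants.** Let $\eta_0=\min(\pi/4,\pi/(4\beta))$ and $c_*=\pi\kappa3^{-\beta}\sin\beta\eta_0$. Near $0$ we have $|\operatorname{Im}\psi|\le C|\operatorname{Im}z|$. We can therefore fix $0<r<\min(1/R,1/4)$ such that, for $0<|z|\le3r/2$ in the first quadrant,
$$
4\operatorname{Im}\psi\le c_*r^{-\beta},\qquad\text{and}\qquad
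\operatorname{Im}\Xi\le-\tfrac12\pi\kappa\nu|z|^{-\beta}\sin(\beta\arg z)\ \text{ if }\arg z\le\eta_0.\tag{4}
$$

Next fix $\eta<\eta_0/2$ so small that the following hold on the closure of
$$
\Omega_1^+=\{r/4<|z|<5R/2,\ |\arg z|<2\eta\}.
$$

- The function $f$ is holomorphic and $\operatorname{Re}(f/(z^2-1))>0$.
- We have $\operatorname{Im}f\ge c\operatorname{Im}z$ when $\operatorname{Im}z\ge0$.
- We have $\operatorname{Re}f<0$ for $|z|\le3r/2$, and $\operatorname{Re}f>0$ for $|z|\ge R_1$.

**Model nodes.** Put $\omega_k=b^{-\gamma-1}w_ke^{-\tau x_k^2}$. For $k\ge\kappa\nu(3R)^{-\beta}$, define $\hat z_k>0$ by $\theta(\hat z_k)=\pi k$, and put $\hat\omega_k=\hat z_k^\gamma/|\theta'(\hat z_k)|$. By the definition of $\delta_k$,
$$
z_k-\hat z_k=O(d/\nu),\qquad \omega_k/\hat\omega_k=1+O(d).\tag{5}
$$
The remaining nodes satisfy $z_k\ge3R-o(1)$.

Let $\rho\le1/\nu$ be a small fixed multiple of $1/\nu$, chosen so that the discs $|z-\hat z_k|\le2\rho$ with $\hat z_k\ge r/8$ are disjoint and $|\theta-\pi k|\le1$ on them. Since $d\to0$, we have $|z_k-\hat z_k|<\rho/2$. Let $\chi_k$ be a smooth radial cutoff with values in $[0,1]$, equal to $1$ for $|z-\hat z_k|\le\rho$ and to $0$ for $|z-\hat z_k|\ge2\rho$. We take all $\chi_k$ to be translates of one function, with $\bar\partial\chi_k=O(\nu)$.

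Call a point of the first quadrant *free* if $|z-\hat z_k|\ge\rho$ for all $k$. At free points with $r/4\le|z|\le5R/2$ and $\arg z\le\eta_0$ we have $|\Delta|\asymp1$. If also $\arg z\ge\eta/2$, then $\Delta=1+O(e^{-c\nu})$.

**The unknown vector.** Let $H=e^{\tau b^2z^2/2}$, and put
$$
m(z)=\sum_{k,\pm}\frac{\omega_k}{z\mp z_k},\qquad
Q(z)=\sum_{k,\pm}\frac{\omega_k(H^2P)(\pm z_k)}{z\mp z_k},\qquad y=(HP,\ Q/H).
$$
Then $yU(-m)$ is entire. The polynomial $P$ is orthonormal for the masses $\omega_kH(z_k)^2$ at $\pm z_k$, so
$$
zP(z)Q(z)\to1\qquad(z\to\infty).\tag{6}
$$

Call a row or matrix function $M$ *adapted* at $z_k$ if $M\,U(-\omega_k/(z-z_k))$ is holomorphic near $z_k$. The row $y$ is adapted at every node. If $M$ and $M'$ are adapted and $\det M'=2$, then $MM'^{-1}$ is holomorphic near $z_k$.

## 4. The functions $F$ and $D$

In this section $p=2/\beta$, $u_k=x_k^{-\beta}$ and $u_z=\kappa\nu z^{-\beta}$. Thus $b^2z^2u^p=(u/u_z)^p$ for $|\arg z|\le\eta_0$.

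**Lemma 4.** The function $F$ extends holomorphically to $1+C/\nu<|z|<\infty$. It is real on the real axis and has parity $(-1)^n$. Its zeros there are the points $\pm z_k$, all simple. As $z\to\infty$,
$$
F(z)\sim2^{\nu-1/2}e^{-\nu/\beta}b^{1-2\alpha}\Lambda_K\,z^n.\tag{7}
$$
Uniformly for $z_k\ge R_1$, we have $c_k=e^{-2\nu\varphi(z_k)+O(\log\nu)}\le e^{-c\nu}$.

*Proof.* Let $z>1+C/\nu$, so that $u_z<T$. The exponential factor in $D$ has phase $e^{i\pi(T-u_z)}=-i(-1)^Ke^{-i\theta}$. By (3), $(2s)^{-1/2}E$ has phase $ie^{i\theta}$. Hence $F$ is a positive multiple of $\prod_{k<K}(z^2-z_k^2)$. On the positive imaginary axis $i^{-n}F$ is positive. Schwarz reflection gives the extension, the parity and the zeros.

As $z\to\infty$ in the upper half-plane,
$$
\operatorname{Im}\psi=\log|2z|-\frac1\beta+o(1),\qquad
\int_0^T\log|1-b^2z^2u^p|\,du=2T\log|bz|+pT\log\frac Te+o(1).
$$
Since $\nu-\frac{\gamma+1}2+2K-2T=n$, this gives (7).

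The numbers $u_j$ are uniformly separated. The counting function of $\{u_j\}_{j<K}$ differs from $\min(u,T)$ by $O(1)$. Consider $\log|1-(u/u_k)^p|$ on $[0,T+1]$. Outside a small interval of fixed length about $u_k$, it is $O(\log\nu)$ and monotone on each side. Its integral over that interval is also $O(\log\nu)$. Integration by parts gives
$$
\sum_{j<K,\ j\ne k}\log|1-(u_j/u_k)^p|-\int_0^T\log|1-(u/u_k)^p|\,du=O(\log\nu).
$$
So $\log|D'(z_k)|=O(\log\nu)$, and $\log|F'(z_k)|=\nu\varphi(z_k)+O(\log\nu)$. Since $\log w_k$ and $\log b$ are $O(\log\nu)$, the estimate for $c_k$ follows. ∎

**Lemma 5.** At free points with $R_1\le|z|\le5R/2$,
$$
D=\Delta\,(1+O(\varepsilon))\ \text{ if }0\le\arg z\le\eta_0,\qquad
D=1+O(\varepsilon)\ \text{ if }\eta_0\le\arg z\le\pi/2 .
$$

*Proof.* By continuity assume $\operatorname{Im}z>0$. With $G(u)=\log(1-b^2z^2u^p)$,
$$
D=\exp\Bigl(\sum_{k<K}G(u_k)-\int_0^TG\Bigr).
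$$
Fix $k_0\ge1$ with $T_0:=k_0+\alpha-\frac12\ge1$ and $\delta_k\le\frac12$ for $k\ge k_0$. Deleting the terms $k<k_0$ and the integral over $[0,T_0]$ changes the exponent by $O(\nu^{-p})$.

Next replace $u_k$ by $k+\alpha$. If $k<\kappa\nu(3R)^{-\beta}$, then $|b^2z^2u^p|\le(5/6)^2+o(1)$ between these two points, so the change is $O(\nu^{-p}k^{p-1}\delta_k)$. For the other $k$ the change is $O(d/(\nu|z-\hat z_k|))$. These terms sum to $O(d\log\nu)$ because $z$ is free. Thus, up to $O(\varepsilon)$, the exponent is the midpoint-rule error
$$
\mathcal E(G)=\sum_{k=k_0}^{K-1}G(k+\alpha)-\int_{T_0}^TG .
$$

Any function $G_1$ on $[T_0,T]$ satisfying
$$
|G_1''(u)|\le C\bigl(|p-1|\,\nu^{-p}u^{p-2}+\nu^{-2}\bigr)\tag{8}
$$
has $\mathcal E(G_1)=O(\nu^{-1}+\nu^{-p})$. If $\arg z\ge\eta_0$, then $|1-b^2z^2u^p|\ge c$. So $G$ itself satisfies (8), and this case is proved.

If $\arg z\le\eta_0$, write $G=\log(u_z-u)-\log u_z+G_1$. The function $(1-t^p)/(1-t)$ is holomorphic and zero-free for $|\arg t|\le\beta\eta_0$. Hence $G_1$, which is its logarithm at $t=u/u_z$, satisfies (8).

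Put $t_0=u_z-T_0$ and $t_1=T-u_z$. Both have real part at least $c\nu$. The reflection formula and direct integration, using $\operatorname{Im}u_z<0$, give
$$
\prod_{k=k_0}^{K-1}(u_z-k-\alpha)=\frac{\cos\pi t_1}\pi\,\Gamma(t_0+\tfrac12)\Gamma(t_1+\tfrac12),
$$
$$
\exp\int_{T_0}^T\log(u_z-u)\,du=(t_0/e)^{t_0}(t_1/e)^{t_1}e^{-i\pi t_1}.
$$
By Stirling's formula their quotient is $(1+e^{2\pi it_1})(1+O(1/\nu))$. Finally, $1+e^{2\pi it_1}=\Delta$. ∎

## 5. Local models

Cover the plane by $\Omega_0$, $\pm\Omega_1$, $\pm\Omega_2$ and $\Omega_\infty$, where
$$
\Omega_0=\{|z|<r\},\qquad \Omega_1=\{r/2<|z|<2R,\ |\arg z|<\eta\},
$$
$$
\Omega_2=\{r/2<|z|<2R,\ \eta/2<\arg z<\pi-\eta/2\},\qquad \Omega_\infty=\{|z|>R\}.
$$
On each $\Omega_j$ we construct a matrix $M_j$ of determinant $2$ such that
$$
v^{(j)}=yM_j^{-1}
$$
extends smoothly to all of $\Omega_j$. The models $M_0,M_1,M_\infty$ will be defined on the larger sets $\Omega_0^+=\{|z|<3r/2\}$, $\Omega_1^+$ and $\Omega_\infty^+=\{|z|>R_1\}$.

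The family of models will be invariant under
$$
M(z)\mapsto\overline{M(\bar z)},\qquad M(z)\mapsto(-1)^n\sigma_3M(-z)\sigma_3.\tag{9}
$$
The second rule defines the models on $-\Omega_1$ and $-\Omega_2$. Since $y(\bar z)=\overline{y(z)}$ and $y(-z)=(-1)^ny(z)\sigma_3$, it suffices to prove estimates in the first quadrant. Let
$$
\mathcal S=\{|\operatorname{Re}z|\le3R,\ |\operatorname{Im}z|\le2\rho\}.
$$

### 5.1 Away from the real axis

Put
$$
\mathbf n_\pm=(2s)^{-1/2}\begin{pmatrix}1\\\mp is\end{pmatrix},\qquad
N=(\mathbf n_+,\,-2i\mathbf n_-),\qquad W=N\langle E\rangle,\qquad M_2=W .
$$
On the positive imaginary axis, $i^{-n}W$ has real diagonal and imaginary off-diagonal entries. By reflection, $W(-\bar z)=(-1)^n\sigma_3\overline{W(z)}\sigma_3$, as (9) requires. The row $v^{(2)}$ is holomorphic.

We write $M\approx M'$ if $M=(I+O(\varepsilon))M'$. We use this only on bounded sets away from $\pm1$, where $N$ and $N^{-1}$ are bounded.

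### 5.2 Near infinity

Put
$$
\ell(z)=\sum_{z_k\ge R_1}\sum_\pm\frac{c_k}{z\mp z_k},\qquad
M_\infty=\begin{pmatrix}1&1/q\\-q&1\end{pmatrix}L(\ell)\,\langle HF\rangle .
$$
In $L(\ell)\langle HF\rangle U(-\omega_k/(z-z_k))$, only the $(2,2)$ entry can have a pole at $z_k$. Its residue is
$$
\frac1{(HF)'(z_k)}-\omega_kc_k(HF)'(z_k)=0.
$$
So $M_\infty$ is adapted, and $v^{(\infty)}$ is holomorphic. Explicitly,
$$
v^{(\infty)}=\frac12\Bigl(\frac PF-\ell QF,\ QF\Bigr)\begin{pmatrix}1&-1/q\\q&1\end{pmatrix}.
$$
By (6) and (7), it is holomorphic at $\infty$, and its second component vanishes there.

At free points with $R_1<|z|\le5R/2$, the function $\ell$ is exponentially small and $H=1+O(\varepsilon)$. Hence at these points
$$
M_\infty\approx N\langle DE\rangle.\tag{10}
$$

### 5.3 Along the positive axis

Define
$$
\Phi=(\mathbf a,\mathbf b)=\sqrt{2\pi}\begin{pmatrix}A\,\mathrm{Ai}(\zeta)&A\,\mathrm{Bi}(\zeta)\\-A^{-1}\mathrm{Ai}'(\zeta)&-A^{-1}\mathrm{Bi}'(\zeta)\end{pmatrix},\qquad
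X(t,\omega)=\begin{pmatrix}\cos t&-1/\sin t\\-\sin t&0\end{pmatrix}\langle\omega^{-1/2}\rangle .
$$
The matrix $\Phi$ is holomorphic on $\Omega_1^+$. We have $\det\Phi=-2$ and $\det X=-1$.

With sums over $\hat z_k\ge r/8$, put
$$
\tilde\theta=\theta+\sum_k\chi_k\bigl(\pi k-\theta(z_k)\bigr),\qquad
\tilde\omega=z^\gamma\exp\sum_k\chi_k\log\frac{\omega_k|\theta'(z_k)|}{z_k^\gamma}.
$$
By (5), the coefficients of the $\chi_k$ are real and $O(d)$. Set
$$
X_0=X(\theta,z^\gamma),\qquad \tilde X=X(\tilde\theta,\tilde\omega),\qquad M_1=\Phi\tilde X .
$$
In $|z-\hat z_k|<\rho$ the matrix $\tilde X$ is meromorphic, with its only pole at $z_k$. It is adapted there, because $\tilde\theta(z_k)=\pi k$ and $-\tilde\omega(z_k)/\theta'(z_k)=\omega_k$. On the ring $\rho\le|z-\hat z_k|\le2\rho$ we have $|\sin\tilde\theta|\asymp1$. Hence $v^{(1)}$ is smooth.

Put $\mathbf a_\pm=\frac12(\mathbf a\pm i\mathbf b)$. We use the identity $\mathrm{Ai}(\zeta)\pm i\mathrm{Bi}(\zeta)=2e^{\pm\pi i/3}\mathrm{Ai}(\zeta e^{\mp2\pi i/3})$. Since $|A|\asymp\nu^{1/6}$ and $1+|\zeta|\asymp\nu^{2/3}h^2$, the standard Airy bounds give, for $\operatorname{Im}z\ge0$,
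$$
\mathbf a=\langle h^{-1/2}\rangle O(|e^{-\xi}|),\qquad \mathbf a_+=\langle h^{-1/2}\rangle O(|e^{\xi}|).\tag{11}
$$
For $|z-1|\ge c$, the Airy asymptotics and (3) give
$$
\begin{aligned}
\mathbf a_+&=e^{-i\Xi}(\mathbf n_++O(1/\nu)),&&0\le\arg\zeta\le\pi,\\
\mathbf a_-&=e^{i\Xi}(\mathbf n_-+O(1/\nu)),&&\pi/2\le\arg\zeta\le\pi,\\
\mathbf a&=e^{i\Xi}(\mathbf n_-+O(1/\nu)),&&0\le\arg\zeta\le\pi-c .
\end{aligned}\tag{12}
$$

On the positive axis $\operatorname{Re}\xi\ge0$. Since $\xi'=O(\nu)$, we have $\operatorname{Re}\xi\ge-C$ in $\mathcal S$. There (11) yields
$$
\Phi=\langle h^{-1/2}\rangle\,\Phi_0\,\langle e^{-\operatorname{Re}\xi}\rangle,
$$
where $\Phi_0$ is bounded and has determinant $-2$. Consequently, for every **upper triangular** matrix $V$,
$$
\Phi V\Phi^{-1}=\langle h^{-1/2}\rangle\,O(\|V\|)\,\langle h^{1/2}\rangle\qquad\text{in }\mathcal S\cap\Omega_1^+.\tag{13}
$$

The $(2,2)$ entry of $X$ vanishes identically, so $(\bar\partial\tilde X)\tilde X^{-1}$ and $\tilde XX_0^{-1}$ are upper triangular. On the rings they are $O(\nu d)$ and $I+O(d)$ respectively. The row $v^{(1)}$ is holomorphic off the rings, and on them $\bar\partial v^{(1)}=-v^{(1)}\Phi(\bar\partial\tilde X)\tilde X^{-1}\Phi^{-1}$. Thus (13) proves, for $j=1$,
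$$
|\bar\partial v^{(j)}_1|+h|\bar\partial v^{(j)}_2|\le C\nu d\,\mathbf 1_{\mathcal S}\,\bigl(|v_1^{(j)}|+h|v_2^{(j)}|\bigr).\tag{14}
$$
It also proves that $M_1\approx\Phi X_0$ at free points away from $1$.

Direct multiplication gives the two identities
$$
\begin{aligned}
\Phi X(\theta,1)&=(e^{i\theta}\mathbf a_+,\,-2ie^{-i\theta}\mathbf a_-)\,L(i/2)\,U(i-\cot\theta)\\
&=(e^{i\theta}\mathbf a_+,\,-2ie^{-i\theta}\mathbf a)\,L\bigl(i/(2\Delta)\bigr)\langle\Delta\rangle .
\end{aligned}
$$
With (12), we obtain at free points away from $1$
$$
M_1\approx W\,L(iz^{-\gamma}/2)\,U\bigl(z^\gamma(i-\cot\theta)\bigr),\qquad \arg\zeta\ge\pi/2,\tag{15}
$$
$$
M_1\approx N\,L\bigl(ie^{2i\Theta}/(2\Delta)\bigr)\langle\Delta E\rangle,\qquad \arg\zeta\le\pi-c.\tag{16}
$$

### 5.4 At the accumulation point

**The continuous model.** Let $\lambda=(\gamma-1)/2>-1$ and $w=\nu\psi(z)$. For $\operatorname{Im}z>0$ put
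$$
M^c=\langle s^{-1/2}\rangle\begin{pmatrix}0&-1\\1&0\end{pmatrix}^{n}\sqrt{\pi w}
\begin{pmatrix}J_\lambda(w)&-iH^{(1)}_\lambda(w)\\-J_{\lambda+1}(w)&iH^{(1)}_{\lambda+1}(w)\end{pmatrix}\langle z^{-\gamma/2}\rangle .
$$
The Bessel Wronskian gives $\det M^c=2$. The entry $M^c_{11}$ is the main term in Theorem 1(a). The first column is holomorphic for $|z|<1$. For $|z|\le3r$ it satisfies
$$
|M^c_{11}|+|M^c_{21}|\le C(|z|+1/\nu)^{-\gamma/2}e^{\nu|\operatorname{Im}\psi|}.\tag{17}
$$
Use $J=\frac12(H^{(1)}+H^{(2)})$ and the Hankel asymptotics. On compact subsets of the closed first quadrant avoiding $0$ and $1$, they give
$$
M^c\approx W\,L(iz^{-\gamma}/2).\tag{18}
$$

Choose $r'\in(2r,3r)$ different from all $\hat z_k$, and put
$$
m^c(z)=\frac1\pi\int_{-r'}^{r'}\frac{|t|^\gamma\,dt}{z-t},\qquad B=M^cU(-m^c).
$$
We claim that $B$ extends holomorphically to $|z|<r'$.

On $(0,r')$ the first column of $M^c$ is real, and the imaginary part of the second is $-z^\gamma$ times the first. Also $\operatorname{Im}m^c=-z^\gamma$. So $B$ is real there. On the positive imaginary axis, $i^{-n}B$ has real diagonal and imaginary off-diagonal entries, because $i^{-\lambda}J_\lambda(it)$ and $i^{\lambda+1}H_\lambda^{(1)}(it)$ are real for $t>0$. By reflection, $B$ extends to the punctured disc and has the symmetries (9).

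For fixed $n$, both $m^c$ and the second column of $M^c$ are $O(|z|^\gamma+|\log|z||)=o(1/|z|)$ at $0$. So the singularity is removable, and the claim is proved.

**Passing to the model nodes.** Let $\Sigma=\{0<|t|<r',\ |\arg t|<\eta_0\}$, and let $\iota(t)=\pm i$ for $\pm\operatorname{Im}t>0$. For nonreal $z\notin\partial\Sigma$,
$$
\sum_{\hat z_k<r'}\frac{\hat\omega_k}{z-\hat z_k}-\frac1\pi\int_0^{r'}\frac{t^\gamma\,dt}{z-t}
=\mathbf 1_\Sigma(z)\,z^\gamma(\iota-\cot\theta)+\frac1{2\pi i}\oint_{\partial\Sigma}\frac{t^\gamma(\cot\theta(t)-\iota(t))}{t-z}\,dt.\tag{19}
$$
To see this, apply the residue theorem to $t^\gamma\cot\theta(t)/(t-z)$, noting that $t^\gamma\cot\theta$ has residue $-\hat\omega_k$ at $\hat z_k$. Cut off the tip of $\Sigma$ along $\operatorname{Re}\theta=\pi(k+\frac12)$, where $|\cot\theta|\le1$. The contribution of the cut tends to $0$ as $k\to\infty$, since $\gamma>-1$. Then subtract Cauchy's formula for $\iota t^\gamma$ in the two halves of $\Sigma$.

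The circular arc contributes a function holomorphic in $|z|<r'$. On the two rays,
$$
|\cot\theta-\iota|\le4\exp(-2\pi\kappa\nu|t|^{-\beta}\sin\beta\eta_0).
$$
Hence the density on the rays vanishes at $0$ and has $C^1$ norm $O(e^{-c_*\nu r^{-\beta}})$. Its Cauchy integral obeys the same bound throughout $|z|\le3r/2$.

Put $\hat m=\sum_{\hat z_k<r'}\sum_\pm\hat\omega_k/(z\mp\hat z_k)$. Subtract (19) at $-z$ from (19) at $z$. The arcs give an odd holomorphic function $e_0$ on $|z|<r'$, real on the real axis, such that in the first quadrant of $\Omega_0^+$
$$
\hat m-e_0-m^c=\mathbf 1_{\{\arg z<\eta_0\}}\,z^\gamma(i-\cot\theta)+O(e^{-c_*\nu r^{-\beta}}).\tag{20}
$$

**Passing to the true nodes.** Define
$$
g_k=\chi_k\Bigl(\frac{\omega_k}{z-z_k}-\frac{\hat\omega_k}{z-\hat z_k}\Bigr),\qquad
g(z)=\sum_{\hat z_k<r'}\bigl(g_k(z)-g_k(-z)\bigr),\qquad
M_0=B\,U(\hat m-e_0+g).
$$
The supports of the $\chi_k$ may overlap here.

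Up to a holomorphic function, $m-\hat m-g$ is the series defining $g$ with $1-\chi_k$ in place of $\chi_k$. For fixed $n$ this series converges with all derivatives, since the masses are summable. Therefore
$$
v^{(0)}=yU(-m)\,U(m-\hat m-g+e_0)\,B^{-1}
$$
is smooth on $\Omega_0^+$, including at $0$, and
$$
\bar\partial v^{(0)}=-(\bar\partial g)\,v^{(0)}B\begin{pmatrix}0&1\\0&0\end{pmatrix}B^{-1}.
$$
Here $\bar\partial$ acts only on the cutoffs in $g$.

We have $\hat\omega_k\asymp\int_{\hat z_{k+1}}^{\hat z_k}t^\gamma dt$, and the gaps between model nodes are $O(1/\nu)$. So (5) gives
$$
|\bar\partial g|\le C\nu^2d\sum_\pm\ \sum_{|z\mp\hat z_k|\le2\rho}\hat\omega_k\le C\nu d\,(|z|+1/\nu)^\gamma\,\mathbf 1_{\mathcal S}.
$$
The conjugated matrix is quadratic in the first column of $B$. By (17) it is $O((|z|+1/\nu)^{-\gamma})$ in $\mathcal S$. The powers cancel, and $h\asymp1$ here. Thus (14) holds for $j=0$.

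At free points with $r/4<|z|<3r/2$ we have $g=O(d)\mathbf 1_{\mathcal S}$. Right multiplication by $U(a)$ equals left multiplication by $I+O(|a|\,\|\text{first column}\|^2)$. So (4), (17), (18) and (20) give, at these points,
$$
M_0\approx W\,L(iz^{-\gamma}/2)\,U\bigl(\mathbf 1_{\{\arg z<\eta_0\}}z^\gamma(i-\cot\theta)\bigr).\tag{21}
$$
In each disc $|z-\hat z_k|<\rho$ contained in this annulus, $M_0$ is meromorphic and adapted, with its only pole at $z_k$.

### 5.5 Matching

**Lemma 6.** On every overlap of the cover, $M_iM_j^{-1}=I+O(\varepsilon)$.

*Proof.* First consider free points.

- On $\Omega_0^+\cap\Omega_1^+$, compare (15) and (21).
- On $\Omega_0\cap\Omega_2$, the right side of (21) equals
$$
N\,L(ie^{2i\Theta}/2)\,U\bigl(-2i\,\mathbf 1_{\{\arg z<\eta_0\}}e^{-2i\Xi}/\Delta\bigr)\langle E\rangle .
$$
Both triangular factors are exponentially close to $I$, by $\operatorname{Im}\psi\ge c$ and (4).
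- On $\Omega_1^+\cap(\Omega_2\cup\Omega_\infty^+)$, we have $\arg\zeta\le\pi-c$ and $\operatorname{Im}\psi\ge c$. So (16) gives $M_1\approx N\langle\Delta E\rangle$. This matches $M_2$, since $\Delta=1+O(e^{-c\nu})$ on that overlap. It matches $M_\infty$ by (10) and Lemma 5.
- On $\Omega_2\cap\Omega_\infty$, use (10) and Lemma 5.

A point of an overlap that is not free lies in a disc $|z-\hat z_k|<\rho$ contained in $\Omega_0^+\cap\Omega_1^+$ or in $\Omega_1^+\cap\Omega_\infty^+$. Both models are meromorphic and adapted there, so $M_iM_j^{-1}$ is holomorphic in the disc. The estimate holds on the boundary circle, and the maximum principle extends it inside. ∎

## 6. Proof of Theorem 1

**Gluing.** Take a smooth partition of unity $\{\pi_j\}$ subordinate to the six sets and independent of $n$. Put $v=\sum_j\pi_jv^{(j)}$. This row is smooth on $\mathbb C$ and holomorphic near $\infty$, with $v(\infty)=(v_*,0)$ for some $v_*\in\mathbb C$. Hence
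$$
\mathcal M=\sup_{\mathbb C}\,(|v_1|+h|v_2|)<\infty .
$$

Let $\mathcal O$ be the union of the overlaps. It is bounded, and $h\asymp1$ on it. By Lemma 6, $v^{(j)}=v(I+O(\varepsilon))$ on $\mathcal O$ when $\varepsilon$ is small. Elsewhere in its domain, $v^{(j)}=v$. Now
$$
\bar\partial v=\sum_j(\bar\partial\pi_j)(v^{(j)}-v)+\sum_j\pi_j\,\bar\partial v^{(j)}.
$$
So (14) gives
$$
|\bar\partial v_1|\le C\mathcal M(\varepsilon\mathbf 1_{\mathcal O}+\nu d\,\mathbf 1_{\mathcal S}),\qquad
|\bar\partial v_2|\le C\mathcal M(\varepsilon\mathbf 1_{\mathcal O}+\nu d\,h^{-1}\mathbf 1_{\mathcal S}).\tag{22}
$$

Let $d^2t$ denote area measure. Since $\mathcal S$ has width $O(1/\nu)$,
$$
\nu\int_{\mathcal S}\frac{d^2t}{|z-t|}\le C\log\nu,\qquad
\nu\int_{\mathcal S}\frac{d^2t}{h(t)^2}\le C\log\nu .
$$
For $|z|\le4R$ we have $h(z)\le h(t)+C|z-t|^{1/2}$. The Cauchy–Schwarz inequality then gives
$$
h(z)\,\nu\int_{\mathcal S}\frac{d^2t}{h(t)|z-t|}\le C\log\nu .
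$$
The same bound holds for $|z|>4R$, where $h(z)/|z-t|$ is bounded.

Insert (22) into the Cauchy–Pompeiu formula
$$
v(z)=(v_*,0)+\frac1\pi\int_{\mathbb C}\frac{\bar\partial v(t)}{z-t}\,d^2t .
$$
The result is
$$
|v_1-v_*|\le C\varepsilon\mathcal M,\qquad
|v_2|\le C\mathcal M\Bigl(\frac\varepsilon{1+|z|}+\frac{d\log\nu}h\Bigr).\tag{23}
$$
Thus $\mathcal M\le|v_*|+C\varepsilon\mathcal M$. For small $\varepsilon_*$ it follows that $\mathcal M\le2|v_*|$.

**Normalization.** The identity $y=v^{(\infty)}M_\infty$ reads
$$
\frac PF=v_1^{(\infty)}-qv_2^{(\infty)}+\frac\ell q\bigl(v_1^{(\infty)}+qv_2^{(\infty)}\bigr),\qquad
qQF=v_1^{(\infty)}+qv_2^{(\infty)}.\tag{24}
$$
By (23), both expressions tend to $v_*(1+O(\varepsilon))$ at infinity. Their product tends to $1$ by (6), and the limit of the first is positive by (7). Therefore $v_*=1+O(\varepsilon)$. On every set of the cover we now have
$$
v_1^{(j)}=1+O(\varepsilon),\qquad
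v_2^{(j)}=O\Bigl(\frac\varepsilon{1+|z|}+\frac{d\log n}h\Bigr)=O(\varepsilon/h).\tag{25}
$$

**Part (c).** The nodes in $[R_1,\infty)$ are separated by at least $c/\nu$. By Lemma 4, $\ell=c_k/(z-z_k)+O(e^{-c\nu})$. Substitute this and (25) into (24).

**Part (b).** The first column of $M_1$ is $\tilde\omega^{-1/2}(\cos\tilde\theta\,\mathbf a-\sin\tilde\theta\,\mathbf b)$. Since $H=1+O(\varepsilon)$ and $\tilde\omega=z^\gamma(1+O(d))$, (25) gives (2) throughout $\Omega_1$.

That column also equals $\tilde\omega^{-1/2}(e^{i\tilde\theta}\mathbf a_++e^{-i\tilde\theta}\mathbf a_-)$. For $\operatorname{Im}z\ge0$ we have $\operatorname{Im}\theta\le0$. So (3), (11) and $\mathbf a_-=\mathbf a-\mathbf a_+$ give
$$
e^{\pm i\theta}\mathbf a_\pm=\langle h^{-1/2}\rangle\,O(e^{\nu\operatorname{Im}\psi}).
$$
Together with $\tilde\theta-\theta=O(d)$ and (25), this proves (1) throughout $\Omega_1$.

**Part (a).** On $\Omega_0$, the matrices $M_0$ and $M^c$ have the same first column, so (17) and (25) give the claim.

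Consider the rest of the compact set, in the first quadrant. By (18) it suffices to prove
$$
P=(2s)^{-1/2}z^{-\gamma/2}(e^{-i\Theta}+e^{i\Theta})+O(\varepsilon e^{\nu\operatorname{Im}\psi}).
$$
On $\Omega_2$ this follows from (25), since $e^{2i\Theta}$ is exponentially small. On $\Omega_1$ with $\arg\zeta\ge\pi/2$, it follows from (1) and the first two lines of (12).

At the remaining points $\operatorname{Im}z\ge c$, because the compact set avoids $[1,R]$. There $\Delta=1+O(e^{-c\nu})$. We conclude from (1), the first and third lines of (12), and the identity
$$
e^{i\theta}\mathbf a_++e^{-i\theta}\mathbf a_-=\Delta e^{i\theta}\mathbf a_++e^{-i\theta}\mathbf a .\qquad∎
$$

## 7. Proofs of Corollary 2 and Theorem 3

**Proof of Corollary 2.** Take discs of radius $c/n$ about the nodes in $[R_1,\infty)$, with $c$ so small that they are disjoint. For $|z|>R$ and $\operatorname{Re}z\ge0$ outside the open discs, Theorem 1(c) gives $P/F=1+O(\varepsilon)$. So $P$ has no zeros there.

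If $z_{k+1}>R$, the disc about $z_k$ lies in $|z|>R$. Rouché's theorem, applied to $(z-z_k)P/F$ and $z-z_k$, shows that it contains exactly one zero of $P$. At this zero, (c) gives $z-z_k=-(1+O(\varepsilon))c_k/q(z)$. Moreover $q(z)=q(z_k)(1+O(1/n))$. This proves the statement on zeros.

The leading coefficient follows from (c) and (7). The number $a_n$ is the leading coefficient of $p_{n-1}$ divided by that of $p_n$. When $n$ increases by one, $K$ increases by at most one, and $\Lambda_{K+1}/\Lambda_K=1+O(1/K)$. This gives the formula for $a_n$. ∎

**Proof of Theorem 3.** Let $\mu^0$ have $x_k^{-\beta}=k+1$ and $w_k=x_k^{\beta+\gamma+1}/(\pi\beta)$. Mark its associated quantities by a superscript $0$.

Choose a rapidly increasing sequence $n_j$, with corresponding values $\nu_j$. Define $\mu$ by
$$
x_k^{-\beta}=k+1+\varpi(n_j)\qquad\text{if }\ \kappa\nu_j8^{-\beta}\le k+1\le\kappa\nu_j7^{-\beta},
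$$
and by $x_k^{-\beta}=k+1$ outside these blocks. Again let $w_k=x_k^{\beta+\gamma+1}/(\pi\beta)$. Then $\delta_k=O(\varpi(k))$.

Take $n=n_j$ and $R=2$. The $j$-th block lies below $\kappa\nu6^{-\beta}$, so $d_n=\varpi(n_{j+1})$. If the sequence grows fast enough, then $\varepsilon_n=O(\varpi(n))$ for both measures. At $z=7+i/\nu$, Theorem 1(c) gives
$$
P/P^0=(D/D^0)\,(1+O(\varpi(n))).
$$

Use the function $G$ from Lemma 5. On the $j$-th block,
$$
G'(u)=\frac1{u-u_z}+O(1/\nu),\qquad \operatorname{Re}u_z=\kappa\nu7^{-\beta}+o(1),\qquad |\operatorname{Im}u_z|\asymp1 .
$$
Summing $\operatorname{Re}\,[G(k+1+\varpi(n))-G(k+1)]$ over this block gives $-\varpi(n)\log n+O(\varpi(n))$. Earlier blocks contribute $O((n_{j-1}/n_j)^{2/\beta})=O(\varpi(n))$, and later blocks do not enter $D$. Hence
$$
|P/P^0|=\exp\bigl(-\varpi(n)\log n+O(\varpi(n))\bigr).
$$
Since $\varpi(n)\log n$ is bounded, it follows that $|P-P^0|\ge c\,\varpi(n)\log n\,|P^0|$.

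The point $z$ is free. Lemma 5 for $\mu^0$ with $R=8$ gives $|D^0|\asymp1$, so $|P^0|\asymp e^{\nu\operatorname{Im}\psi}$. Also $h\asymp1$ at $z$.

The main term in (1) is the same for both measures. By (1) for $\mu^0$ with $R=8$, it differs from $P^0$ by
$$
O(n^{-1}+n^{-2/\beta})\,e^{\nu\operatorname{Im}\psi}=o(\varpi(n)\log n)\,e^{\nu\operatorname{Im}\psi}.
$$
The triangle inequality completes the proof. ∎
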